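\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper, width=135mm, height=215mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}

\title{A one-interval proof of the interpolation inequalities involving products of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Marbach extended the one-dimensional Gagliardo--Nirenberg inequalities to low-order factors which are norms of pointwise products of derivatives.
We give a simpler proof of his theorem, for the full range of parameters.
The inequality on the line is deduced from an estimate on a single interval, whose left endpoint minimizes a primitive and whose length comes from the intermediate value theorem.
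No covering, summation or polynomial approximation is needed.
The resulting constant is explicit and depends only on the highest order of differentiation.
\end{abstract}

\section{Introduction}

All functions are real-valued, and $1/\infty := 0$.
The letters $I$ and $J$ stand for compact intervals of positive lengths $|I|$ and $|J|$.

\subsection{The Gagliardo--Nirenberg inequality and its proofs}

The inequalities of Gagliardo \cite{gagliardo} and Nirenberg \cite{nirenberg} bound an intermediate derivative by a geometric mean of a higher and a lower one.
On the line, they read
\begin{equation} \label{eq:GN}
\| D^j u \|_{L^p(\R)} \leq C \| D^m u \|_{L^r(\R)}^\theta \| D^k u \|_{L^q(\R)}^{1-\theta}.
\end{equation}
Nirenberg's method, detailed in \cite{FFRS}, has three stages: prove an additive inequality on an interval, cover the support of $u$ by intervals on which its two terms are balanced, and sum over the covering.

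Other approaches to \eqref{eq:GN} have appeared recently.
For $(k,j,m) = (0,1,2)$, Castro \cite{castro} presents several short proofs, which together reach all exponents except some with $r = 1$.
For the same orders, Le\'snik, Roskovec and Soudsk\'y \cite{LRS} obtain a pointwise estimate by covering the dyadic level sets of $u'$.
Hor\'ak, Soudsk\'y and \v{S}im\r{u}nkov\'a \cite{HSS} extend that estimate to $m = j+1$.

\subsection{Statement of the main result}

Marbach \cite[Theorem 2]{marbach} discovered that $D^k u$ can be replaced in \eqref{eq:GN} by a product of derivatives, a fact which has applications in control theory \cite{BM,marbach}.
We give a new proof of his theorem, which we state with the constant that this proof provides.

\begin{theorem}[Marbach] \label{thm:main}
Consider integers $\kappa \geq 1$ and $0 \leq k_1 \leq \dotsb \leq k_\kappa \leq j < m$, and put
\begin{equation}
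\bar k := \frac{k_1 + \dotsb + k_\kappa}{\kappa},
\qquad
\theta^* := \frac{j - \bar k}{m - \bar k}.
\end{equation}
Suppose that $p,q,r \in [1,\infty]$ and $\theta \in [\theta^*,1]$ are related by
\begin{equation} \label{eq:relation}
\frac 1p - j = \theta \left( \frac 1r - m \right) + (1-\theta) \left( \frac{1}{q\kappa} - \bar k \right).
\end{equation}
Then every $u \in C^\infty_c(\R)$ satisfies, with $v := D^{k_1} u \dotsb D^{k_\kappa} u$,
\begin{equation} \label{eq:main}
\| D^j u \|_{L^p(\R)} \leq 2^{(m+1)^2} \| D^m u \|_{L^r(\R)}^\theta \| v \|_{L^q(\R)}^{(1-\theta)/\kappa}.
\end{equation}
\end{theorem}

The case $\kappa = 1$ is \eqref{eq:GN}, which we do not assume.
The same argument also gives the three estimates on a segment established in \cite{marbach}.

\begin{corollary}[Bounded domain] \label{cor:segment}
Keep the parameters of Theorem~\ref{thm:main}, and take an integer $0 \leq k_0 \leq j$ and $s \in [1,\infty]$.
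There is a constant $C$, depending only on $m$, such that every $u \in C^\infty([0,1])$ satisfies
\begin{equation} \label{eq:segment}
\| D^j u \|_{L^p(0,1)} \leq C \left( \| D^m u \|_{L^r(0,1)}^\theta \| v \|_{L^q(0,1)}^{(1-\theta)/\kappa} + R \right),
\end{equation}
both with $R = \| v \|_{L^q(0,1)}^{1/\kappa}$ and with $R = \| D^{k_0} u \|_{L^s(0,1)}$.
If $u, Du, \dotsc, D^{m-1} u$ vanish at $0$, one can take $R = 0$.
\end{corollary}

\subsection{Comparison with earlier work}

The only previous treatment of Theorem~\ref{thm:main} known to us is \cite{marbach}, which follows Nirenberg's three stages.
There, the additive inequality comes from a Taylor decomposition, a Remez-type sublevel estimate proved by compactness, and a comparison of norms of polynomials.
The covering comes from Besicovitch's theorem, and the summation from H\"older's inequality and embeddings for sequence spaces.

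We replace these tools by two observations.
\begin{itemize}
\item \emph{Start from the largest derivative.}
On a unit interval where $D^m u$ is small, the largest of $D^j u, \dotsc, D^{m-1} u$ stays large on half of the interval, because its own derivative is no larger.
Monotonicity then makes all the lower derivatives large on a common subinterval, so a product costs no more than a single factor.
\item \emph{One interval is enough.}
There is a point $x$ such that every interval $[x,y]$ carries, up to a factor $3$, at least as large a share of $\int |D^j u|^p$ as of $\int |D^m u|^r$ and of $\int |v|^q$.
The inequality on any one of these intervals implies the inequality on~$\R$.
\end{itemize}

Several ingredients are borrowed.
Adjusting a length so as to balance two quantities is Nirenberg's idea, and our computations on the exponents are those of \cite{marbach}.
Lemma~\ref{lem:quarter} is a familiar step in estimates of van der Corput type; it is iterated in \cite[Section 3]{HSS} to bound $\int_I |u|$ from below in terms of $\inf_I |D^j u|$.
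Starting at an extremum of a primitive is the device behind Riesz's rising sun lemma \cite{riesz} and the folklore puzzle of the gas stations on a circular road.
Comparing integrals in order to keep a single localization is also classical, see for instance \cite{lieb}.
Our contribution is the proof obtained by combining these devices with the balance condition \eqref{eq:balance}, which involves neither the product nor the exponents.

\section{Proof of the main theorem}

We fix parameters as in Theorem~\ref{thm:main} and set $C_m := 2^{m^2+2m-1}$.
For a smooth function $u$ on an interval $I$, let
\begin{equation}
N(I) := \max_{j \leq l < m} |I|^l \| D^l u \|_{L^\infty(I)},
\qquad
A(I) := |I|^{m-1} \| D^m u \|_{L^1(I)}.
\end{equation}

\subsection{Lower bound for a product of derivatives}

\begin{lemma} \label{lem:quarter}
If $g \in C^1(J)$ and $|g'| \geq \lambda > 0$ on $J$, then $|g| \geq \lambda |J|/4$ on the first or on the last quarter of $J$.
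\end{lemma}

\begin{proof}
Since $g'$ has constant sign, we may assume that $g' \geq \lambda$.
If $g \geq 0$ at the midpoint of $J$, then $g \geq \lambda |J|/4$ on the last quarter.
Otherwise, $g \leq -\lambda |J|/4$ on the first one.
\end{proof}

\begin{lemma} \label{lem:product}
If $u \in C^\infty(I)$ and $N(I) \geq 2 A(I)$, then
\begin{equation} \label{eq:low}
N(I) \leq C_m |I|^{\bar k - \frac{1}{q\kappa}} \| v \|_{L^q(I)}^{1/\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
Write $I = [x,x+h]$ and discard the trivial case $N(I) = 0$.
Replacing $u$ by $t \mapsto u(x+ht)/N(I)$, we may assume that $I = [0,1]$ and $N(I) = 1$.

Choose $j \leq l < m$ and a half $J_0$ of $I$ such that $|D^l u|$ takes the value $1$ in $J_0$.
Then $\int_{J_0} |D^{l+1} u| \leq \frac 12$.
Indeed, $|D^{l+1} u| \leq 1$ if $l+1 < m$, and the integral is at most $A(I)$ if $l+1 = m$.
Hence $|D^l u| \geq \frac 12$ on $J_0$.

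Applying Lemma~\ref{lem:quarter} to $D^{l-1} u, \dotsc, u$ in turn, we find $J_0 \supset J_1 \supset \dotsb \supset J_l$ with
\begin{equation}
|J_i| = 2^{-2i-1}
\qquad \text{and} \qquad
|D^{l-i} u| \geq 2^{-(i+1)^2} \text{ on } J_i.
\end{equation}
All the factors of $v$ have order at most $j \leq l$, so $|v|^{1/\kappa} \geq 2^{-m^2}$ on $J_l$.
Since $|J_l| \geq 2^{1-2m}$ and $q\kappa \geq 1$, we get $\| v \|_{L^q(I)}^{1/\kappa} \geq 1/C_m$.
\end{proof}

\subsection{Balancing argument}

\begin{proposition} \label{prop:local}
If $u \in C^\infty_c(\R)$ and $D^j u(x) \neq 0$, there is an interval $I$ with left endpoint $x$ such that
\begin{equation} \label{eq:local}
\| D^j u \|_{L^p(I)} \leq C_m \| D^m u \|_{L^r(I)}^\theta \| v \|_{L^q(I)}^{(1-\theta)/\kappa}.
\end{equation}
\end{proposition}

\begin{proof}
Let $I_h := [x,x+h]$.
For small $h$, we have $N(I_h) > 2 A(I_h)$, because $N(I_h) \geq h^j |D^j u(x)|$ while $A(I_h) = O(h^m)$.
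For large $h$, all derivatives of $u$ vanish at $x+h$, and integrating $D^m u$ repeatedly from that point gives $N(I_h) \leq A(I_h)$.
Both quantities are continuous in $h$, so some $I = I_h$ satisfies
\begin{equation} \label{eq:balance}
N(I) = 2 A(I).
\end{equation}
On this interval, \eqref{eq:low} holds, and $N(I) \leq 2 h^{m - \frac 1r} \| D^m u \|_{L^r(I)}$ by H\"older's inequality.
Taking a geometric mean of these two bounds,
\begin{equation}
\begin{split}
\| D^j u \|_{L^p(I)}
& \leq h^{\frac 1p - j} N(I) \\
& \leq h^{\frac 1p - j}
\left( 2 h^{m - \frac 1r} \| D^m u \|_{L^r(I)} \right)^{\theta}
\left( C_m h^{\bar k - \frac{1}{q\kappa}} \| v \|_{L^q(I)}^{1/\kappa} \right)^{1-\theta}.
\end{split}
\end{equation}
The powers of $h$ cancel by \eqref{eq:relation}, and $2 \leq C_m$.
\end{proof}

\subsection{Proof of the inequality on the line}
\label{sec:line}

We prove Theorem~\ref{thm:main} by choosing the point $x$ in Proposition~\ref{prop:local}.
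We may assume that $D^j u \not\equiv 0$.
If $p = \infty$, take for $x$ a maximum point of $|D^j u|$; then \eqref{eq:local} implies \eqref{eq:main}.
From now on, $p < \infty$.

\medskip \noindent
\emph{Choice of the point.}
Define
\begin{equation} \label{eq:densities}
f(t) := \frac{|D^j u(t)|^p}{\| D^j u \|_{L^p(\R)}^p},
\qquad
w(t) := \frac{|D^m u(t)|^r}{\| D^m u \|_{L^r(\R)}^r} + \frac{|v(t)|^q}{\| v \|_{L^q(\R)}^q} + e^{-\pi t^2},
\end{equation}
where a fraction is left out of $w$ if its exponent is infinite or its denominator is zero.
These functions are continuous, with $\int_\R f = 1$ and $\int_\R w \leq 3$.
The Gaussian is only there to make $w$ positive.

The primitive $\Phi(y) := \int_{-\infty}^y (3f - w)$ is negative to the left of the support of $u$, and has nonnegative limits at $\pm \infty$.
It therefore attains its minimum at some $x \in \R$.
There, $3f(x) = w(x) > 0$, so $D^j u(x) \neq 0$.
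Let $I = [x,y]$ be given by Proposition~\ref{prop:local}, and let $\tau := \int_I f \in (0,1]$.
Since $\Phi(y) \geq \Phi(x)$, we have $\int_I w \leq 3\tau$.

\medskip \noindent
\emph{Conclusion.}
This last bound implies
\begin{equation}
\| D^m u \|_{L^r(I)} \leq (3\tau)^{\frac 1r} \| D^m u \|_{L^r(\R)},
\qquad
\| v \|_{L^q(I)} \leq (3\tau)^{\frac 1q} \| v \|_{L^q(\R)},
\end{equation}
each inequality being trivial if the corresponding fraction was left out.
Thus, with $\sigma := \frac \theta r + \frac{1-\theta}{q\kappa} \leq 1$, estimate \eqref{eq:local} gives
\begin{equation}
\tau^{\frac 1p} \| D^j u \|_{L^p(\R)}
= \| D^j u \|_{L^p(I)}
\leq 3 C_m \tau^\sigma \| D^m u \|_{L^r(\R)}^\theta \| v \|_{L^q(\R)}^{(1-\theta)/\kappa}.
\end{equation}
By \eqref{eq:relation}, $\sigma - \frac 1p = (m - \bar k)(\theta - \theta^*) \geq 0$, so $\tau^\sigma \leq \tau^{1/p}$.
Dividing by $\tau^{1/p}$ proves \eqref{eq:main}, since $3 C_m \leq 2^{(m+1)^2}$.
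\qed

\section{An application to the segment}

We now prove Corollary~\ref{cor:segment}, assuming again that $D^j u \not\equiv 0$.

If $N([0,1]) > 2A([0,1])$, Lemma~\ref{lem:product} gives
\begin{equation}
\| D^j u \|_{L^p(0,1)} \leq N([0,1]) \leq C_m \| v \|_{L^q(0,1)}^{1/\kappa}.
\end{equation}
That lemma does not use \eqref{eq:relation}, so it also applies to the single factor $D^{k_0} u$ with the exponent $s$, and gives the bound $C_m \| D^{k_0} u \|_{L^s(0,1)}$.
This case cannot occur when $u, \dotsc, D^{m-1} u$ vanish at $0$, since repeated integration then yields $N([0,1]) \leq A([0,1])$.

It remains to prove \eqref{eq:segment} with $R = 0$ when $N([0,1]) \leq 2A([0,1])$.

\paragraph{Balancing.}
Given $x \in [0,1]$ with $D^j u(x) \neq 0$, let $I_h := [x,x+h]$ for $0 < h \leq 1-x$, and $I_h := [1-h,1]$ for $1-x < h \leq 1$.
These intervals contain $x$, vary continuously, and end with $I_1 = [0,1]$.
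As in Proposition~\ref{prop:local}, one of them satisfies \eqref{eq:balance}, hence \eqref{eq:local}.
This settles the case $p = \infty$.

\paragraph{Choice of the point.}
For $p < \infty$, define $f$ and $w$ by \eqref{eq:densities} with norms on $(0,1)$, and let $x$ minimize $\Phi(y) := \int_0^y (6f - w)$ on $[0,1]$.
As $\Phi(x) \leq 0$ and $\Phi(1) \geq 3$, we have $x < 1$, whence $6f(x) \geq w(x) > 0$.
Moreover, $\int_{I_h} w \leq 6 \int_{I_h} f$ for every $h$.
For $h \leq 1-x$, this is the minimality of $\Phi(x)$.
For larger $h$, $I_h$ contains $[x,1]$, so
\begin{equation}
6 \int_{I_h} f \geq \Phi(1) - \Phi(x) \geq 3 \geq \int_{I_h} w.
\end{equation}
The concluding step of Section~\ref{sec:line} now applies, with $6$ in place of $3$.
\qed

\section{Related open problems}

Marbach \cite[Section 5]{marbach} asks when the assumption $k_i \leq j$ can be relaxed, and whether Theorem~\ref{thm:main} has fractional or higher-dimensional analogues.
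We do not address these questions.
In our proof, the individual bounds $k_i \leq j$ enter only through Lemma~\ref{lem:product}, because a lower bound on a derivative passes to its primitive, but not conversely.
Both Lemma~\ref{lem:quarter} and the choice of the point $x$ rely on the order of the real line.

\end{document}
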